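\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{axiom}{\sc Axiom}
\newtheorem{defn}{\sc Definition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}

\title{\bf A Short Proof of the Characterization of Posterior-Mean Separable Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\citet{MM} show that two axioms on state-dependent stochastic choice data characterize information costs that are linear in the distribution of posterior means. We give a short proof of their theorem. Necessity follows from one perturbation of the observed information, and sufficiency from one application of Farkas' lemma on a finite grid. No duality theory for information design is needed. The proof also shows that the second axiom need only be checked at the observed prior, and it yields an exact test for concavity of the function that generates the cost.
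\end{abstract}

\section{Introduction}

A buyer who inspects a good, or a risk-neutral investor who studies an asset, cares about what she learns only through her updated estimate of its value. Models of such a decision maker (DM) often assume that the cost of learning also depends only on this estimate, and does so separably. If $z_0$ is the prior mean and $F$ is the distribution of posterior means, then
\begin{equation}\label{cost}
C(F)=c(z_0)-\int c\,dF
\end{equation}
for some function $c$. These \emph{posterior-mean separable} costs go back to \citet{RRS}. They include the expected reduction in variance, for which $c$ is quadratic.

\citet{MM} determine what this assumption means for choice. A finite dataset is consistent with it exactly when it satisfies \emph{no improving action switches} (NIAS) and \emph{no improving posterior-mean cycles} (NIPMC). Our aim is to prove this theorem by a short, elementary argument.

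The original proof, which is the only one we know, runs through the convex price functions of \citet{DM}. For necessity, it takes $c$ to be Lipschitz, obtains a price function for each menu by duality, and shows that this function still certifies optimality after a change of prior. For sufficiency, it puts weights on pairs of acts from pairs of menus, and builds from these weights hypothetical priors at which NIPMC can be invoked. Farkas' lemma then supplies the coefficients of one price function per menu. Finally, $c$ is defined as an envelope and checked against the Dworczak--Martini conditions.

We use no price functions and construct no priors. For necessity, we note that the hypotheses of NIPMC make each proposed change a feasible direction in the DM's \emph{actual} problem. No such direction can be profitable, and when we add up over menus the cost terms cancel. This step requires no regularity of $c$. For sufficiency, we take as unknowns the values of $c$ at the states and the revealed posterior means. On this grid, optimality of the data is a finite system of linear inequalities, and the Farkas condition for solving the system is an instance of NIPMC. Linear interpolation then extends $c$ to all posterior means.

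The argument has two further consequences. First, given NIAS, the whole of NIPMC follows from the case with the observed prior, the observed distributions and equal weights. Second, adding concavity to the linear system gives a necessary and sufficient condition for $c$ to be concave, which \citet{MM} leave open.

The revealed-preference study of costly information that we draw on is due to \citet{CM}, who introduce NIAS, and to \citet{CD}, \citet{CLR} and \citet{Denti}. Recovering an unobserved objective from linear inequalities is an idea of \citet{Afriat}, and linear duality is used throughout this literature. In particular, \citet{CD} read costs as the prices that support an efficient assignment, following \citet{KB}, and our sufficiency argument has the same interpretation. Our perturbation is the usual feasible-direction argument. It takes the place of the invariance lemma of \citet{MM}, which adapts the locally invariant posteriors of \citet{CDL} and \citet{Denti}.

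The passage to a grid also has precedents. Splitting a random variable between neighboring grid points is the dual quantization of \citet{PW}, which preserves the convex order on the line \citep[see][]{JP}. In persuasion problems, \citet{LM} reduce attention to finitely many posteriors. \citet{Mensch} combines such reductions with Farkas' lemma to test for Bayesian persuasion, including persuasion over posterior means. What we add is the observation that these standard tools suffice for the theorem.

Section 2 sets out the model and the grid. Section 3 states the axioms and the theorem. Section 4 treats varying priors and concavity, and Section 5 concludes. The proofs are in the appendix; that of the main theorem is contained in Appendices A and B.

\section{Preliminaries}

\subsection{Model}

The model is that of \citet{MM}, with lighter notation. The set of states $Z\subset[0,1]$ is finite. The prior $F_0$ has mean $z_0$ and satisfies $\{0,1\}\subset\supp(F_0)\subset Z$. We identify a CDF on $[0,1]$ with its measure and use lower case for point masses, so that $f_0(z)$ is the prior probability of $z$. We write $\delta_z$ for the unit mass at $z$.

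A \emph{dataset} consists of a finite collection $\cA$ of finite menus and, for each $A\in\cA$, a state-dependent stochastic choice function $\sigma_A:Z\to\Delta(A)$. The analyst knows $F_0$ and the utility $u(a,z)$, which is affine in $z$. The indirect utility
\[
\phi_A(z)=\max_{a\in A}u(a,z)
\]
is therefore convex and continuous on $[0,1]$.

For distributions $P$ and $F$ on $[0,1]$, let
\begin{equation}\label{I}
I_{P,F}(t)=\int_0^t[P(s)-F(s)]\,ds=\int(t-z)^+\,d(P-F)(z),
\end{equation}
where the second equality is Fubini's theorem. Under prior $P$, the DM may choose any distribution of posterior means in the convex set
\[
\cI_P=\{F:\ I_{P,F}(t)\ge0\text{ for all }t\in[0,1],\text{ and }I_{P,F}(1)=0\}.
\]
Its elements are the \emph{mean-preserving contractions} of $P$ \citep{RS,GK}.

\begin{defn}
A cost $C:\cI_{F_0}\to\mathbb{R}$ is \emph{posterior-mean separable} if it has the form \eqref{cost} for an upper-semicontinuous $c:[0,1]\to\mathbb{R}$.
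\end{defn}

A strategy for menu $A$ is a distribution $F\in\cI_{F_0}$ together with a measurable decision function $D:[0,1]\to\Delta(A)$. It is \emph{optimal} if
\begin{equation}\label{optimal}
\int\sum_{a\in A}u(a,z)D(a\mid z)\,dF(z)-C(F)\ \ge\ \int\phi_A\,dG-C(G)\qquad\text{for all }G\in\cI_{F_0}.
\end{equation}

\subsection{Revealed Posterior Means}

Let $\sigma_A(a)=\sum_{z\in Z}\sigma_A(a\mid z)f_0(z)$, and say that $a$ is \emph{chosen} from $A$ if $\sigma_A(a)>0$. The \emph{revealed posterior mean} of a chosen act, and the \emph{revealed distribution} of the menu, are
\[
z_A(a)=\frac{1}{\sigma_A(a)}\sum_{z\in Z}z\,\sigma_A(a\mid z)f_0(z),
\qquad
F_A=\sum_{a\text{ chosen}}\sigma_A(a)\,\delta_{z_A(a)}.
\]
At each $z\in\supp(F_A)$, the \emph{revealed decision function} $D_A$ gives probability $\sigma_A(a)/f_A(z)$ to every chosen act with $z_A(a)=z$. Its values elsewhere play no role. Thus $(F_A,D_A)$ describes a DM who receives a recommendation drawn from $\sigma_A$ and follows it, and so reproduces the data.

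\begin{defn}
A cost \emph{rationalizes} the dataset if $(F_A,D_A)$ is optimal for every $A\in\cA$.
\end{defn}

This is the notion of representation in Theorem 1 of \citet{MM}, who write $(F_{\sigma_A},D_{\sigma_A})$ for $(F_A,D_A)$. It splits into a condition on acts and a condition on information.

\begin{lemma}\label{split}
For each $A\in\cA$, we have $F_A\in\cI_{F_0}$. Under the cost \eqref{cost}, the strategy $(F_A,D_A)$ is optimal if and only if $u(a,z_A(a))=\phi_A(z_A(a))$ for every chosen $a$, and
\begin{equation}\label{opt}
\int(\phi_A+c)\,d(G-F_A)\le0\qquad\text{for all }G\in\cI_{F_0}.
\end{equation}
\end{lemma}

\subsection{The Grid}

Collect the states and the revealed posterior means in the finite set
\[
Y=Z\cup\bigcup_{A\in\cA}\supp(F_A).
\]
A \emph{cell} is a closed interval between consecutive points of $Y$, and a function on $[0,1]$ is \emph{cellwise affine} if it is affine on every cell. A CDF supported in $Y$ is constant inside each cell, so
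\begin{equation}\label{cellwise}
I_{P,F}\text{ is cellwise affine whenever $P$ and $F$ are supported in $Y$.}
\end{equation}

Let $K$ be the set of $G\in\cI_{F_0}$ that are supported in $Y$. By \eqref{cellwise}, $K$ consists of the probability vectors in $\mathbb{R}^Y$ that satisfy
\begin{equation}\label{K}
I_{F_0,G}(y)\ge0\ \text{ for all }y\in Y,\qquad I_{F_0,G}(1)=0.
\end{equation}
So $K$ is a bounded polyhedron, and hence the convex hull of a finite set $E$ \citep[Corollary 7.1c]{Schrijver}. When $c$ is cellwise affine, the DM gains nothing by leaving the grid.

\begin{lemma}\label{grid}
Let $c$ be cellwise affine and let $A\in\cA$. For every $G\in\cI_{F_0}$ there is $\bar G\in K$ such that $\int(\phi_A+c)\,d\bar G\ge\int(\phi_A+c)\,dG$.
\end{lemma}

\section{Characterization of Posterior-Mean Separability}

We begin with the two axioms of \citet{MM}. The first asks each chosen act to be a best reply to the belief that it reveals.

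\begin{axiom}[NIAS]
If $a$ is chosen from $A\in\cA$, then $u(a,z_A(a))\ge u(b,z_A(a))$ for all $b\in A$.
\end{axiom}

The second rules out gains from moving posterior means between menus, under the actual prior or under hypothetical ones.

\begin{axiom}[NIPMC]
Take a finite sequence of menus $A_i\in\cA$, weights $\beta_i\ge0$, priors $P_i$ supported in $Z$, and distributions $F_i,G_i\in\cI_{P_i}$ such that, for each $i$,
\begin{enumerate}[(i)]
\item $\supp(F_i)\subset\supp(F_{A_i})$, and
\item $I_{P_i,F_i}(t)=0$ at every $t\in[0,1]$ where $I_{F_0,F_{A_i}}(t)=0$.
\end{enumerate}
If $\sum_i\beta_iF_i=\sum_i\beta_iG_i$, then
\[
\sum_i\beta_i\int\phi_{A_i}\,dF_i\ \ge\ \sum_i\beta_i\int\phi_{A_i}\,dG_i.
\]
\end{axiom}

Conditions (i) and (ii) correspond to the two kinds of constraint in the DM's problem: probabilities must be nonnegative, and so must $I_{F_0,F}$. They say that any such constraint that binds at $F_{A_i}$ also binds at $F_i$ under $P_i$. A move from $F_i$ to $G_i$ can therefore be copied, on a small scale, starting from $F_{A_i}$.

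\begin{lemma}\label{perturb}
Let $A_i,P_i,F_i,G_i$ be as in NIPMC. Then $F_{A_i}+\varepsilon(G_i-F_i)\in\cI_{F_0}$ for some $\varepsilon>0$.
\end{lemma}

For the converse we need only one case of NIPMC, in which each menu is listed once, $\beta_i=1$, $P_i=F_0$ and $F_i=F_{A_i}$. Conditions (i) and (ii) then hold trivially. We call this case \emph{no improving reallocations}.

\begin{axiom}[NIR]
If $G_A\in\cI_{F_0}$ for each $A\in\cA$, and $\sum_AG_A=\sum_AF_A$, then
\begin{equation}\label{nir}
\sum_{A\in\cA}\int\phi_A\,dF_A\ \ge\ \sum_{A\in\cA}\int\phi_A\,dG_A.
\end{equation}
\end{axiom}

We can now state the result. The equivalence of (a) and (c) is Theorem 1 of \citet{MM}.

\begin{theorem}\label{main}
Given $u$ and $F_0$, the following are equivalent:
\begin{enumerate}[(a)]
\item The dataset satisfies NIAS and NIPMC.
\item The dataset satisfies NIAS and NIR.
\item The dataset is rationalized by a posterior-mean separable cost.
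\end{enumerate}
When these hold, $c$ can be taken to be cellwise affine, and hence Lipschitz.
\end{theorem}

That (c) implies (a) comes from applying \eqref{opt} to the perturbations of Lemma \ref{perturb} and summing. To see why (b) implies (c), think of the points of $Y$ as goods and of the menus as consumers, each with consumption set $K$. NIR says that the observed allocation of goods maximizes total utility. Farkas' lemma provides prices $-c(y)$ that support this allocation, and Lemma \ref{grid} shows that interpolating the prices creates no profitable deviation.

\section{Extensions and Discussion}

\subsection{Uniform Posterior-Mean Separability}

Suppose that each observation has its own prior supported in $Z$, and that a menu may be observed under several priors. Let $A$ now label an observation, and read the definitions and axioms with $F_0$ replaced by the prior of the observation concerned. Costs are \emph{uniformly} posterior-mean separable if a single $c$ serves for all priors. The same proof gives Theorem 2 of \citet{MM}.

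\begin{theorem}\label{uniform}
When the prior varies across observations, Theorem \ref{main} holds with uniformly posterior-mean separable costs in (c).
\end{theorem}

\subsection{Concavity of $c$}

Return to a single prior. If $c$ is concave, then more information never costs less, but Theorem \ref{main} does not guarantee concavity. \citet{MM} give a sufficient condition that involves up to $n^{|Z|}$ linear programs, where $n=|\cA|$, and they ask for an exact one. We obtain it by allowing a reallocation to discard information in the aggregate.

\begin{axiom}\label{garble}
Inequality \eqref{nir} holds whenever $G_A\in\cI_{F_0}$ for each $A\in\cA$ and $\frac1n\sum_AG_A$ is a mean-preserving contraction of $\frac1n\sum_AF_A$.
\end{axiom}

\begin{theorem}\label{concave}
The dataset is rationalized by a posterior-mean separable cost with concave $c$ if and only if it satisfies NIAS and Axiom \ref{garble}.
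\end{theorem}

The proof of sufficiency uses Axiom \ref{garble} only for $G_A\in K$. By \eqref{cellwise}, the test is then a single linear program in $n|Y|$ variables. It is strictly more demanding than NIPMC, as the next example shows.

\medskip
\noindent\textbf{Example 1:} Let $F_0$ be uniform on $Z=\{0,\frac13,\frac23,1\}$. Menu $A$ has three acts, with payoffs $\frac12-z$, $0$ and $z-\frac12$. Menu $B$ has three acts that pay one quarter as much. From either menu, the DM picks the first act in state $0$, the third in state $1$, and the second otherwise. NIAS holds, and
\[
F_A=F_B=F=\tfrac14\delta_0+\tfrac12\delta_{1/2}+\tfrac14\delta_1.
\]
Any $G\in\cI_{F_0}$ supported in $\{0,\frac12,1\}$ has $g(0)=g(1)$, since its mean is $\frac12$. It also has $g(0)\le\frac14$, since $I_{F_0,G}(\frac13)\ge0$. Hence $G_A+G_B=2F$ forces $G_A=G_B=F$, and NIR holds. By Theorem \ref{main}, so does NIPMC.

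Now take $G_A=F_0$ and $G_B=\delta_{1/2}$, with average $M$. We have $I_{F,M}(t)=\frac18\min\{t,\frac13,1-t\}$, so $M$ is a mean-preserving contraction of $F$. Yet total utility rises from $\frac14+\frac1{16}=\frac5{16}$ to $\frac13$. The data are therefore rationalized by some $c$, but by no concave $c$. $\square$

\section{Conclusion}

With finitely many states and acts, the characterization of posterior-mean separable costs reduces to linear programming. NIPMC is necessary because its reallocations are feasible directions for the DM. It is sufficient because it contains the solvability condition for the inequalities that $c$ must satisfy on a grid.

Finiteness enters both halves of the argument, through the step size in Lemma \ref{perturb} and through the set $E$. We have not addressed the separate result of \citet{MM} for a continuum of states and acts. It would be of interest to know whether the observed prior alone suffices there too.

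\appendix

\section{Proofs of preliminary results}

\begin{proof}[Proof of Lemma \ref{split}]
$F_A$ is the distribution of the expected state given the act. Jensen's inequality thus gives $\int(t-z)^+dF_A(z)\le\int(t-z)^+dF_0(z)$, with equality at $t=1$. By \eqref{I}, $F_A\in\cI_{F_0}$.

The expected utility of $(F_A,D_A)$ is $\sum_{a\text{ chosen}}\sigma_A(a)u(a,z_A(a))$. This is at most $\int\phi_A\,dF_A$, with equality exactly when $u(a,z_A(a))=\phi_A(z_A(a))$ for every chosen $a$. Taking $G=F_A$ in \eqref{optimal} forces equality, and given equality, \eqref{optimal} is \eqref{opt}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{grid}]
Draw $z$ from $G$ and replace it by the lottery with mean $z$ over the endpoints of its cell. Let $\bar G$ be the resulting distribution on $Y$. This operation preserves the integral of any cellwise affine function, and weakly raises that of any convex function. The stated inequality follows. For $y\in Y$, the function $z\mapsto(y-z)^+$ is cellwise affine, so $I_{F_0,\bar G}(y)=I_{F_0,G}(y)$ by \eqref{I}. Hence $\bar G$ satisfies \eqref{K}.
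\end{proof}

\begin{proof}[Proof of Lemma \ref{perturb}]
Drop the index $i$. Choose $\varepsilon>0$ such that
\[
\varepsilon f(y)\le f_A(y)\quad\text{and}\quad\varepsilon I_{P,F}(y)\le I_{F_0,F_A}(y)\qquad\text{for all }y\in Y.
\]
This is possible because $Y$ is finite, the right sides are nonnegative, and by (i) and (ii) a left side vanishes whenever its right side does. As $F$ is supported in $Y$, the first set of inequalities makes $H=F_A+\varepsilon(G-F)$ a probability distribution. By \eqref{cellwise}, the second set extends from $Y$ to $[0,1]$. Therefore
\[
I_{F_0,H}=\big(I_{F_0,F_A}-\varepsilon I_{P,F}\big)+\varepsilon I_{P,G}\ge0,
\]
and all three terms vanish at $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use Farkas' lemma in the following form \citep[Corollary 7.1e]{Schrijver}. A finite system of inequalities $v_j\cdot x\le b_j$ has a solution $x\in\mathbb{R}^m$ if and only if $\sum_j\beta_jb_j\ge0$ for all weights $\beta_j\ge0$ with $\sum_j\beta_jv_j=0$.

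\begin{proof}[Proof of Theorem \ref{main}]
\emph{(a) implies (b).} NIR is a case of NIPMC.

\medskip
\noindent\emph{(b) implies (c).} Consider the finite system, in the unknowns $(c(y))_{y\in Y}$,
\begin{equation}\label{system}
\sum_{y\in Y}c(y)\,[g(y)-f_A(y)]\ \le\ \int\phi_A\,d(F_A-G),\qquad A\in\cA,\ G\in E.
\end{equation}
To check the Farkas condition, take weights $\beta_{A,G}\ge0$ with $\sum_{A,G}\beta_{A,G}(G-F_A)=0$. After rescaling, we may assume that they sum to at most $1$. Then
\begin{equation}\label{GA}
G_A=F_A+\sum_{G\in E}\beta_{A,G}(G-F_A)
\end{equation}
is a convex combination of elements of $K$, and $\sum_AG_A=\sum_AF_A$. By NIR,
\begin{equation}\label{check}
\sum_{A,G}\beta_{A,G}\int\phi_A\,d(F_A-G)=\sum_A\int\phi_A\,d(F_A-G_A)\ge0.
\end{equation}
So \eqref{system} has a solution, which we extend to a cellwise affine function $c$ on $[0,1]$. The system says that the inequality in \eqref{opt} holds for all $G\in E$. It then holds for all $G\in K$ by linearity, and for all $G\in\cI_{F_0}$ by Lemma \ref{grid}. By NIAS and Lemma \ref{split}, the cost \eqref{cost} rationalizes the dataset.

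\medskip
\noindent\emph{(c) implies (a).} Lemma \ref{split} gives NIAS and \eqref{opt}. Take a sequence as in NIPMC with $\sum_i\beta_iF_i=\sum_i\beta_iG_i$, and discard the terms with $\beta_i=0$. Every remaining $F_i$ and $G_i$ is supported in $Y$, so the integrals below are finite sums. Applying \eqref{opt} to the distribution in Lemma \ref{perturb} and dividing by $\varepsilon$ gives
\[
\int(\phi_{A_i}+c)\,d(G_i-F_i)\le0.
\]
Multiply by $\beta_i$ and sum over $i$. The terms in $c$ cancel, and what remains is the inequality in NIPMC.
\end{proof}

\section{Proofs from Section 4}

\subsection{Proof of Theorem \ref{uniform}}

The grid $Y$ contains the support of every prior. Lemmas \ref{split}--\ref{perturb} each concern one observation, and so apply with that observation's prior. Define $K_A$ and $E_A$ from the prior of $A$ as $K$ and $E$ were defined from $F_0$. The proof of Theorem \ref{main} then applies as written, with $G$ ranging over $E_A$ in \eqref{system}--\eqref{check} and with $G_A\in K_A$. \qed

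\subsection{Proof of Theorem \ref{concave}}

Suppose that a concave $c$ rationalizes the dataset. Lemma \ref{split} gives NIAS and \eqref{opt}. Being concave and upper-semicontinuous on $[0,1]$, $c$ is continuous. A mean-preserving contraction weakly raises the integral of a continuous concave function \citep{RS}. So for $(G_A)$ as in Axiom \ref{garble}, summing \eqref{opt} over menus gives
\[
\sum_A\int\phi_A\,d(F_A-G_A)\ \ge\ \sum_A\int c\,d(G_A-F_A)\ \ge\ 0.
\]

Conversely, assume NIAS and Axiom \ref{garble}. For $y\in Y\setminus\{0,1\}$, let $L_y$ be the lottery with mean $y$ over the two neighbors of $y$ in $Y$. A cellwise affine $c$ is concave exactly when $\int c\,d(L_y-\delta_y)\le0$ for all such $y$. Append these inequalities to \eqref{system}. To check the Farkas condition, take weights $\beta_{A,G}\ge0$ and $\gamma_y\ge0$ with
\[
\sum_{A,G}\beta_{A,G}(G-F_A)+\sum_y\gamma_y(L_y-\delta_y)=0.
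\]
Rescale them so that the $\beta_{A,G}$ sum to at most $1$, and define $G_A\in K$ by \eqref{GA}. Then
\[
\sum_AF_A-\sum_AG_A=\sum_y\gamma_y(L_y-\delta_y).
\]
By Jensen's inequality, the integral of $(t-z)^+$ against the right side is nonnegative, and it is zero at $t=1$. Thus $\frac1n\sum_AG_A$ is a mean-preserving contraction of $\frac1n\sum_AF_A$, and Axiom \ref{garble} gives \eqref{check}. The appended inequalities have right side zero, so this is the Farkas condition. The enlarged system therefore has a solution. Its cellwise affine extension is concave, and it rationalizes the dataset as in the proof of Theorem \ref{main}. \qed

\end{document}
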